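\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\De}{\Delta}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\st}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\wk}[1]{\stackrel{#1}{\Rightarrow}}
\newcommand{\To}{\Rightarrow}
\newcommand{\naive}{\approx_{\text{na\"ive}}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}

\begin{document}

\begin{frontmatter}
\title{Infinite Markov Automata: Weak bisimulation and the exact range of the elimination of vanishing states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schuster and Siegle proved that two finite Markov Automata are weakly bisimilar if and only if they become na\"ively weakly bisimilar once their non-na\"ively vanishing states are eliminated. This paper extends the theorem to all non-Zeno automata, with arbitrary sets of states, actions and transitions, and characterises the automata whose vanishing states can be removed. For countable automata in general, no Borel transformation with countably many output states can play the role of elimination. A limit form of the theorem, however, holds without any hypothesis: weak bisimilarity is equality of measures on a canonical boundary. The positive results rest on a cancellation law for weak bisimilarity that needs neither finiteness nor compactness.
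\end{abstract}
\end{frontmatter}

\section{Introduction}

Markov Automata (MA) \cite{ehz} combine nondeterministic choice, probabilistic branching and exponentially distributed delays. They come with two weak equivalences. Na\"ive weak bisimilarity $\naive$ relates states. The coarser weak bisimilarity $\approx$ relates distributions, so that one state may be equivalent to a mixture of inequivalent states. Such a state is called \emph{non-na\"ively vanishing (nn-vanishing)}, after the vanishing markings of Generalised Stochastic Petri Nets (GSPN) \cite{gspn}.

The main theorem of Schuster and Siegle \cite[Thm.~2]{ss} says that these states account for the whole difference between the two equivalences. If $P^\circ$ denotes the automaton $P$ after elimination of its nn-vanishing states, then
\begin{equation}\label{eq:ss}
P_1\approx P_2\quad\Longleftrightarrow\quad P_1^\circ\naive P_2^\circ .
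\end{equation}
This is proved for automata with finitely many states, actions and transitions, by removing one state after another. It does not cover unbounded queues or unbounded GSPN. Nor does it cover all MA in the original sense of \cite{ehz}, where the set of transitions may be infinite.

We determine what becomes of (\ref{eq:ss}) when all finiteness assumptions are dropped.
\begin{itemize}
\item Equivalence (\ref{eq:ss}) holds unchanged for a class that contains all finite automata and \emph{all non-Zeno automata}, of any size and any branching (Thm.~\ref{th:settling}).
\item The nn-vanishing states of an automaton can be removed if and only if every state is bisimilar to a distribution over the remaining states. On this whole class (\ref{eq:ss}) holds, provided that weak transitions are added before eliminating (Thm.~\ref{th:elim}). The class includes all automata with finitely many states. Already for five states the added transitions can be indispensable.
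\item For all countable MA the statement is false, and no other measurable notion of elimination with countably many output states can repair it. This is so even without nondeterminism and with at most two successors per state (Thm.~\ref{th:no}).
\item For \emph{every} automaton, elimination can be carried out in the limit. It turns states into measures on a canonical compact space, and weak bisimilarity into equality of measures (Thm.~\ref{th:boundary}).
\end{itemize}

The induction on the number of states is replaced by an algebraic fact. In every automaton, $\mu+\xi\approx\nu+\xi$ implies $\mu\approx\nu$, and $\approx$ is closed in total variation (Thm.~\ref{th:cancel}). This holds although the sets of weak transitions need not be closed. Our results are structural, and the complexity of the finite case is not our subject. We do obtain decidability for finitely many states with semialgebraic sets of transitions (Corollary~\ref{cor:decide}).

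Sec.~\ref{sec:prelim} fixes the notation, and Sec.~\ref{sec:bisim} proves the cancellation law. Sec.~\ref{sec:elim} and Sec.~\ref{sec:settling} contain the elimination theorems. The impossibility result is in Sec.~\ref{sec:no} and the boundary construction in Sec.~\ref{sec:boundary}. Earlier work is discussed in Sec.~\ref{sec:related}, and Sec.~\ref{sec:concl} sums up.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures}
A \emph{measure} on a set $S$ is a map $\mu:S\to\BR_{\ge0}$ of finite size $|\mu|=\sum_s\mu(s)$. Its support $\Supp(\mu)$ is countable. A \emph{distribution} is a measure of size $1$, and $\De_s$ is the Dirac distribution on $s$. For bounded $f:S\to\BR$ we put $\mu(f)=\sum_s\mu(s)f(s)$. All sums of measures are countable and of finite total size.

If $\sum_i\alpha_i=\sum_j\beta_j=\xi$, then the measures $\theta_{ij}(s)=\alpha_i(s)\beta_j(s)/\xi(s)$, with $0/0=0$, satisfy $\sum_j\theta_{ij}=\alpha_i$ and $\sum_i\theta_{ij}=\beta_j$. We call this \emph{pointwise refinement}.

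\subsection{Automata}
\begin{definition}[\cite{segala}]
A \emph{probabilistic automaton (PA)} $P=(S,Act,\rightarrow,s_0)$ has a set $S$ of states, an initial state $s_0$, a set $Act$ of actions containing the internal action $\tau$, and a set of transitions $s\st{a}\gamma$, where $s\in S$, $a\in Act$ and $\gamma$ is a distribution on $S$. It is \emph{finite} if the sets of states, actions and transitions are all finite.
\end{definition}

An MA has, in addition, transitions labelled by rates, with a finite exit rate at every state. As in \cite{ehz,ss}, it is identified with a PA. A state without $\tau$ transitions and with exit rate $r$ receives one transition labelled $\chi(r)$ to its successor distribution (a loop if $r=0$), and the rates are then discarded. Both bisimilarities are defined on this PA. So we work with arbitrary PA, and states of two PA are compared in their direct sum.

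\subsection{Weak transitions}
We write $\mu\st{a}\nu$ if $\mu=\sum_ic_i\De_{s_i}$ and $\nu=\sum_ic_i\gamma_i$ for transitions $s_i\st{a}\gamma_i$ and numbers $c_i\ge0$. A \emph{scheduler} assigns to every finite execution a discrete distribution on the enabled transitions and the option to stop.

We write $\mu\wk{a}\nu$ if some scheduler started in $\mu$ almost surely stops with trace $a$, and $\nu$ is the measure of the final states. For $a=\tau$ the trace is empty and we write $\mu\To\nu$. These are the weak combined transitions of \cite{segala,ss}. They preserve size and have the following properties.
\begin{enumerate}[(W1)]
\item If $\mu_i\wk{a}\nu_i$ and $c_i\ge0$, then $\sum_ic_i\mu_i\wk{a}\sum_ic_i\nu_i$.
\item If $\sum_i\mu_i\wk{a}\nu$, then $\nu=\sum_i\nu_i$ with $\mu_i\wk{a}\nu_i$.
\item If $\mu_k\To\sigma_k+\mu_{k+1}$ for all $k\ge0$ and $|\mu_k|\to0$, then $\mu_0\To\sum_k\sigma_k$. In particular, $\To$ is transitive.
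\item If $\mu_0\To\nu$, there are measures with $\mu_k=\sigma_k+\alpha_k$, $\alpha_k\st{\tau}\mu_{k+1}$, $|\mu_k|\to0$ and $\nu=\sum_k\sigma_k$. For $a\ne\tau$, the relation $\wk{a}$ is the composition of $\To$, $\st{a}$ and $\To$.
\end{enumerate}
Indeed, a scheduler may use private random choices, since conditioning on the execution so far removes them. Then (W1) follows by mixing schedulers, and (W2) by using the same scheduler for every summand. For (W3), run the schedulers in turn. When the $k$-th one ends in $s$, stop for good with probability $\sigma_k(s)/(\sigma_k+\mu_{k+1})(s)$. For (W4), record the state after $k$ steps, or just before and after the visible step.

\section{Weak bisimulation without finiteness}\label{sec:bisim}

\begin{definition}[Na\"ive weak bisimulation]
An equivalence relation $E$ on states is a \emph{na\"ive weak bisimulation} if $s\mathrel{E}t$ and $s\st{a}\gamma$ imply $\De_t\wk{a}\gamma'$ for some $\gamma'$ that gives every $E$-class the same mass as $\gamma$. We write $P_1\naive P_2$ if such a relation contains the pair of initial states.
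\end{definition}

For weak bisimulation we use a formulation in the style of Deng and Hennessy \cite{dh}. Remark~\ref{rem:ehz} shows that it gives the relation of \cite{ehz,ss}.

\begin{definition}[Weak bisimulation]\label{def:weak}
A symmetric relation $R$ between measures of equal size is a \emph{weak bisimulation} if, whenever $\mu\mathrel{R}\nu$, every \emph{move} $\mu\wk{a}\sum_i\mu_i$ has an \emph{answer} $\nu\wk{a}\sum_i\nu_i$ with $\mu_i\mathrel{R}\nu_i$ for all $i$. The largest weak bisimulation is denoted by $\approx$. We write $s\approx_\De t$ for $\De_s\approx\De_t$, and $P_1\approx P_2$ if the initial states are so related.
\end{definition}

By composing answers, $\approx$ is an equivalence relation. From now on ``bisimilar'' refers to $\approx$, and a \emph{class} is an equivalence class of $\approx_\De$. For a relation $R$, let $R^+$ consist of all pairs $(\sum_ic_i\mu_i,\sum_ic_i\nu_i)$ with $\mu_i\mathrel{R}\nu_i$ and $c_i\ge0$.

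\begin{lemma}\label{lem:local}
Let $R$ be a symmetric relation between measures of equal size such that
\begin{enumerate}[(a)]
\item $\mu\mathrel{R}\nu$ implies $\nu\To\sum_{s\in\Supp(\mu)}\mu(s)\nu_s$ with $\De_s\mathrel{R^+}\nu_s$, and
\item $c\De_s\mathrel{R}\nu$, $c>0$ and $s\st{a}\gamma$ imply $\nu\wk{a}\nu'$ with $c\gamma\mathrel{R^+}\nu'$.
\end{enumerate}
Then $R^+$ is a weak bisimulation.
\end{lemma}
\begin{proof}
By (W1), both conditions pass from $R$ to $R^+$. Let $\mu\mathrel{R^+}\nu$. If $\mu=\sum_i\mu_i$, then (a) gives $\nu\To\sum_i\nu_i$ with $\mu_i\mathrel{R^+}\nu_i=\sum_s\mu_i(s)\nu_s$. Together with (b), it follows that $\mu\st{a}\mu'$ implies $\nu\wk{a}\nu'$ with $\mu'\mathrel{R^+}\nu'$.

Now present $\mu=\mu_0\To\sum_k\sigma_k$ as in (W4). Starting with $\nu_0=\nu$, these two facts give $\nu_k\To\sigma_k'+\nu_{k+1}$ with $\sigma_k\mathrel{R^+}\sigma'_k$ and $\mu_{k+1}\mathrel{R^+}\nu_{k+1}$. So $\nu\To\sum_k\sigma_k'$ by (W3). Every move is composed of the cases just treated.
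\end{proof}

\begin{corollary}\label{cor:basic}
\begin{enumerate}[(a)]
\item $\approx$ is closed under scaling and countable sums.
\item $P_1\naive P_2$ implies $P_1\approx P_2$.
\item If $\De_s\To\gamma$, and $\gamma\wk{a}\beta$ for every transition $s\st{a}\beta$, then $\De_s\approx\gamma$. This applies if $s\st{\tau}\gamma$ is the only transition of $s$.
\item If $P_1\approx P_2$, then every measure on the reachable states of $P_1$ is bisimilar to a measure on the reachable states of $P_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Lemma~\ref{lem:local} to $\approx$. For (b), apply it to the pairs $(\De_s,\De_t)$ with $s\mathrel{E}t$. For (c), apply it to the identity together with $(\De_s,\gamma)$ and $(\gamma,\De_s)$. For (d) it suffices by (a) to treat Dirac measures, which we do by induction along a path. If $\De_s\approx\nu$, $s\st{a}\gamma$ and $\gamma(t)>0$, let $\nu$ answer the move that splits off the summand $\gamma(t)\De_t$.
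\end{proof}

Part (a) will be used without further mention.

\begin{remark}\label{rem:ehz}
The definition in \cite{ehz,ss} concerns measures of equal size at most $1$. For $\mu\mathrel{R}\nu$ and $t\in\Supp(\mu)$ it asks, symmetrically, for $\nu\To\nu'+\nu''$ such that $\mu(t)\De_t\mathrel{R}\nu'$, the rest of $\mu$ is related to $\nu''$, and $\nu'$ weakly matches the transitions of $\mu(t)\De_t$. Our $\approx$ satisfies this. Conversely, such a relation satisfies Lemma~\ref{lem:local}(b). It also satisfies Lemma~\ref{lem:local}(a): split off the states of $\Supp(\mu)$ one by one and use (W3). Hence the two definitions agree on every PA.
\end{remark}

Write $\mu\succeq\nu$ if $\mu\To\nu'\approx\nu$ for some $\nu'$. In this case $\mu$ can answer every move of $\nu$ with bisimilar summands. It follows that $\succeq$ is transitive and that
\begin{equation}\label{eq:anti}
\mu\succeq\nu\ \text{ and }\ \nu\succeq\mu\quad\text{imply}\quad\mu\approx\nu .
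\end{equation}

\begin{lemma}[Remainders of size tending to zero can be dropped]\label{lem:rem}
If $\mu_k\approx\sigma_k+\mu_{k+1}$ for all $k\ge0$ and $|\mu_k|\to0$, then $\mu_0\approx\sum_k\sigma_k$.
\end{lemma}
\begin{proof}
Let $R$ be the set of all pairs $(\mu_0,\sum_k\sigma_k)$ that arise in this way. It contains $\approx$. We show that $R\cup R^{-1}$ is a weak bisimulation.

Put $\mu_0'=\mu_0$. Given $\mu_k'\approx\mu_k$, we find $\mu_k'\To\sigma_k'+\mu_{k+1}'$ with $\sigma_k'\approx\sigma_k$ and $\mu_{k+1}'\approx\mu_{k+1}$. By (W3), $\mu_0\succeq\sum_k\sigma_k$. So all moves of $\sum_k\sigma_k$ are answered.

Conversely, let $\mu_0\wk{a}\sum_i\mu_0^i$. Suppose that a move $\mu_k\wk{a}\sum_i\mu_k^i$ has been constructed. It has an answer $\sigma_k+\mu_{k+1}\wk{a}\sum_i\theta^i$ with $\theta^i\approx\mu_k^i$. By (W2) and pointwise refinement we can write $\theta^i=\sigma_k^i+\mu_{k+1}^i$, where
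\[
\sigma_k\wk{a}\sum_i\sigma_k^i\qquad\text{and}\qquad\mu_{k+1}\wk{a}\sum_i\mu_{k+1}^i .
\]
This continues the construction. For each $i$ we have $\mu_k^i\approx\sigma_k^i+\mu_{k+1}^i$ and $|\mu_k^i|\le|\mu_k|\to0$, so $\mu_0^i\mathrel{R}\sum_k\sigma_k^i$. By (W1), $\sum_k\sigma_k\wk{a}\sum_i\sum_k\sigma_k^i$, and this is the required answer.
\end{proof}

Let $H$ be the space of bounded functions $f:S\to\BR$ such that $\mu\approx\nu$ implies $\mu(f)=\nu(f)$.

\begin{theorem}\label{th:cancel}
The following statements hold in every PA.
\begin{enumerate}[(i)]
\item \emph{(Cancellation)} $\mu+\xi\succeq\nu+\xi$ implies $\mu\succeq\nu$. The same is true with $\approx$ or $\To$ in place of $\succeq$.
\item \emph{(Refinement)} If $\sum_i\mu_i\approx\sum_j\nu_j$, there are measures $\theta_{ij}$ with $\mu_i\To\sum_j\theta_{ij}\approx\mu_i$ for all $i$, and $\sum_i\theta_{ij}\approx\nu_j$ for all $j$.
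\item \emph{(Separation)} $\mu\approx\nu$ if and only if $\mu(f)=\nu(f)$ for all $f\in H$. In particular, $\approx$ is closed in total variation.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Starting with $(\mu_0,\nu_0,\xi_0)=(\mu,\nu,\xi)$, we construct triples with $\mu_k+\xi_k\succeq\nu_k+\xi_k$. Given such a triple, we have $\mu_k+\xi_k\To\nu'+\xi'$ with $\nu'\approx\nu_k$ and $\xi'\approx\xi_k$. By (W2) and pointwise refinement there are four measures $\sigma_k,\mu_{k+1},\nu_{k+1},\xi_{k+1}$ with
\begin{align*}
\mu_k&\To\sigma_k+\mu_{k+1}, & \nu'&=\sigma_k+\nu_{k+1},\\
\xi_k&\To\nu_{k+1}+\xi_{k+1}, & \xi'&=\mu_{k+1}+\xi_{k+1}.
\end{align*}
Then $\mu_{k+1}+\xi_{k+1}\approx\xi_k\To\nu_{k+1}+\xi_{k+1}$, so the construction continues.

Since $|\xi_k|=|\mu_{k+1}|+|\xi_{k+1}|$, we get $\sum_{k\ge1}|\mu_k|\le|\xi|$. Thus $|\nu_k|=|\mu_k|\to0$. Now (W3) gives $\mu\To\sum_k\sigma_k$, and Lemma~\ref{lem:rem} gives $\nu\approx\sum_k\sigma_k$. The statement for $\approx$ follows by (\ref{eq:anti}). For $\To$, use the same proof with equality in place of $\approx$.

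(ii) We have $\sum_i\mu_i\To\sum_j\nu_j'$ with $\nu_j'\approx\nu_j$. By (W2), $\sum_j\nu_j'=\sum_i\mu_i'$ with $\mu_i\To\mu_i'$. Fix $i$ and let $\xi=\sum_{l\ne i}\mu_l$. Then $\mu_i'+\xi\To\sum_l\mu_l'\approx\mu_i+\xi$. So $\mu_i'\succeq\mu_i$ by (i), and $\mu_i'\approx\mu_i$ by (\ref{eq:anti}). Take the pointwise refinement of $\sum_i\mu_i'=\sum_j\nu_j'$.

(iii) The set $N=\{\mu-\nu\mid\mu\approx\nu\}$ is a linear subspace of $\ell^1(S)$, and $H$ is its annihilator. Moreover, $\mu-\nu\in N$ implies $\mu\approx\nu$. Indeed, if $\mu-\nu=\mu'-\nu'$ with $\mu'\approx\nu'$, then $\mu+\nu'=\nu+\mu'\approx\nu+\nu'$, and we cancel $\nu'$.

By the Hahn--Banach theorem it remains to prove $\mu_0\approx\nu_0$ whenever $\mu_0-\nu_0$ lies in the closure $\overline N$. Suppose that $\mu_k-\nu_k\in\overline N$. Then $\mu_k+\alpha\approx\nu_k+\beta$ for some measures with $|\alpha|+|\beta|\le2^{-k}$. By (ii) there are measures with
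\[
\mu_k\approx\sigma_k+\mu_{k+1},\quad\nu_k\approx\sigma_k+\nu_{k+1},\quad|\mu_{k+1}|\le|\beta|,\quad|\nu_{k+1}|\le|\alpha| .
\]
As $\mu_{k+1}-\nu_{k+1}$ differs from $\mu_k-\nu_k$ by an element of $N$, we can iterate. Lemma~\ref{lem:rem} yields $\mu_0\approx\sum_k\sigma_k\approx\nu_0$.
\end{proof}

\section{Vanishing states and their elimination}\label{sec:elim}

We take the characterisation in \cite[Thm.~1]{ss} as our definition. Lemma~\ref{lem:original} compares it with the definition by vanishing representations.

\begin{definition}\label{def:nn}
A state $s$ is \emph{nn-vanishing} if $\De_s\approx\gamma$ for some $\gamma$ whose support is not contained in the class of $s$. Otherwise $s$ is \emph{nn-tangible}. A measure is \emph{nn-tangible} if all states in its support are. A PA is \emph{resolvable} if every reachable state is bisimilar to an nn-tangible distribution.
\end{definition}

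\begin{lemma}\label{lem:tang}
\begin{enumerate}[(a)]
\item Whether $s$ is nn-tangible depends only on its class. It is not affected by restricting the PA to a set $S'\ni s$ that is closed under transitions.
\item If $\mu\approx\kappa$ and $\kappa$ is nn-tangible, then $\mu\To\kappa'\approx\mu$ for an nn-tangible $\kappa'$.
\item Two nn-tangible measures are bisimilar if and only if they give every class the same mass.
\item If $P_1\approx P_2$ and $P_1$ is resolvable, then so is $P_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim is immediate. The restriction does not change $\approx$ on measures over $S'$, so a state that is nn-vanishing in $S'$ is nn-vanishing in $S$. Let $s$ be nn-tangible in $S'$, and let $\De_s\approx\gamma$ in $S$. Then $\De_s\To\sum_t\gamma(t)\theta_t$ with $\theta_t\approx\De_t$. This sum lives on $S'$ and is bisimilar to $\De_s$, so it lives on the class of $s$. Hence $\De_t\approx\theta_t\approx\De_s$ for all $t\in\Supp(\gamma)$.

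(b) We have $\mu\To\sum_t\kappa(t)\theta_t$ with $\theta_t\approx\De_t$, and $\theta_t$ lives on the class of $t$.

(c) Equal masses on classes always imply bisimilarity. Conversely, apply Thm.~\ref{th:cancel}(ii) to $\sum_s\mu(s)\De_s\approx\sum_t\nu(t)\De_t$. Each $\theta_{st}$ lives both on the class of $s$ and on the class of $t$. So $\sum_{s,t}\theta_{st}$ agrees on classes with $\mu$ and with $\nu$.

(d) Combine Corollary~\ref{cor:basic}(d) with (a) and (b).
\end{proof}

From here on, unreachable states are deleted from the given automata. Let $P$ be resolvable. By Lemma~\ref{lem:tang}(b) we can fix nn-tangible distributions $\rho_s$ with $\De_s\To\rho_s\approx\De_s$, taking $\rho_s=\De_s$ if $s$ is nn-tangible. By Lemma~\ref{lem:tang}(c) their masses on classes are uniquely determined. Put $\mu\rho=\sum_s\mu(s)\rho_s$, so that $\mu\To\mu\rho\approx\mu$.

\begin{definition}[Elimination]\label{def:elim}
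The states of $P^\circ$ and of $\overline P$ are the nn-tangible states of $P$ and a new initial state, whose only transition is a $\tau$ transition to $\rho_{s_0}$. An nn-tangible state $t$ has the transition $t\st{a}\nu\rho$
\begin{itemize}
\item in the \emph{elimination} $P^\circ$, for every transition $t\st{a}\nu$ of $P$;
\item in the \emph{saturated elimination} $\overline P$, for every weak transition $\De_t\wk{a}\nu$ of $P$.
\end{itemize}
\end{definition}

For finite $P$, the successive eliminations of \cite{ss} amount to $P^\circ$. The only difference is that we always add a new initial state, which is immaterial modulo $\naive$.

Call a PA $Q$ on a subset of the states of $P$ \emph{faithful} to $P$ if
\begin{enumerate}[(F1)]
\item every transition of $Q$ is a weak transition of $P$, and
\item whenever $u$ is a state of $Q$ and $\De_u\wk{a}\nu$ in $P$, there is $\De_u\wk{a}\nu'$ in $Q$ such that, in $P$, $\nu'$ is nn-tangible and $\nu'\approx\nu$.
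\end{enumerate}
Initial states play no role here. Without its new initial state, $\overline P$ is faithful to $P$ by construction.

\begin{lemma}\label{lem:faithful}
Let $P$, $P_1$ and $P_2$ be resolvable.
\begin{enumerate}[(a)]
\item If $Q$ is faithful to $P$, every state of $Q$ is bisimilar to its original in $P$.
\item Let $Q_i$ be faithful to $P_i$ and consist of nn-tangible states of $P_i$, for $i=1,2$. Then the relation $\approx_\De$ of $P_1\uplus P_2$ is a na\"ive weak bisimulation on $Q_1\uplus Q_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Relate a measure $\mu$ on $P$ to a measure $\mu'$ on $Q$ if $\mu\approx\mu'$ holds in $P$. By (F1) and (W1)--(W4), every move of $\mu'$ in $Q$ is a move in $P$, so $\mu$ can answer it. Let $\mu\wk{a}\sum_i\mu_i$. Answering in $P$ and applying (F2) state by state, we obtain $\mu'\wk{a}\nu'$ in $Q$, where $\nu'$ is nn-tangible and $\nu'\approx\sum_i\mu_i\rho$. By Lemma~\ref{lem:tang}(c) these two measures agree on classes. So $\nu'$ can be split, class by class, into measures $\nu_i'\approx\mu_i\rho\approx\mu_i$.

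(b) Let $t\approx_\De u$, and let $t\st{a}\nu$ in $Q_1\uplus Q_2$. By (F1), $u$ has a weak $a$ transition in $P_1\uplus P_2$ to a measure bisimilar to $\nu$. By (F2), it has one in $Q_1\uplus Q_2$ to an nn-tangible $\nu'\approx\nu$. By Lemma~\ref{lem:tang}(c), $\nu$ and $\nu'$ agree on classes.
\end{proof}

\begin{theorem}[The range of elimination]\label{th:elim}
\begin{enumerate}[(i)]
\item A PA $P$ is bisimilar to a PA in which no transition leads to an nn-vanishing state if and only if $P$ is resolvable. In this case $\overline P$ is such a PA.
\item Let $P_1$ be resolvable and $P_2$ arbitrary. Then $P_1\approx P_2$ if and only if $P_2$ is resolvable and $\overline{P_1}\naive\overline{P_2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $P$ be resolvable. Lemma~\ref{lem:faithful}(a) and Corollary~\ref{cor:basic}(c) give $\overline P\approx P$. The non-initial states of $\overline P$ are bisimilar to their originals, so they are nn-tangible by Lemma~\ref{lem:tang}(a).

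Conversely, let $P\approx Q$, where no transition of $Q$ leads to an nn-vanishing state. Among the reachable states of $Q$, only the initial state $q$ can be nn-vanishing. If it is, then $\De_q\approx c\De_q+\kappa$ with $c<1$ and $\kappa$ nn-tangible, and cancellation gives $\De_q\approx\kappa/(1-c)$. So $Q$ is resolvable, and by Lemma~\ref{lem:tang}(d) so is $P$.

(ii) $\Leftarrow$ follows from (i) and Corollary~\ref{cor:basic}(b). For $\Rightarrow$, $P_2$ is resolvable by Lemma~\ref{lem:tang}(d). Take the relation of Lemma~\ref{lem:faithful}(b) and add a class consisting of the two new initial states. Their successor distributions are bisimilar and nn-tangible, so they agree on classes.
\end{proof}

\section{Finite-state and non-Zeno automata}\label{sec:settling}

We now give conditions for resolvability that can be checked without knowing $\approx$, and show when saturation can be omitted.

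\begin{definition}
A scheduler is \emph{internal} if it chooses only $\tau$ transitions. A PA is \emph{non-Zeno} if, from every state, every internal scheduler almost surely stops. It is \emph{settling} if, from every state and under every internal scheduler, the execution almost surely changes class only finitely often.
\end{definition}

Thus non-Zeno means that infinitely many internal steps in a row have probability zero. No bound on their number, or on their expected number, is assumed.

Non-Zeno PA are clearly settling. So are finite PA. In a finite PA, under any scheduler, the states and transitions that an infinite execution uses infinitely often almost surely form an end component \cite{dealfaro}. The states of an end component of $\tau$ transitions reach each other with probability one, so they lie in one class by (\ref{eq:anti}).

\begin{lemma}\label{lem:resolvable}
Every settling PA is resolvable, and so is every PA with finitely many classes.
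\end{lemma}
\begin{proof}
For each class $C$ of nn-vanishing states, fix a distribution $\gamma$ bisimilar to its members and a state $u\in\Supp(\gamma)\setminus C$. By Thm.~\ref{th:cancel}(iii) there is $f_C\in H$ whose value at $u$ differs from its constant value on $C$. For $s\in C$ choose $\De_s\To\kappa_s=\gamma(u)\theta+\theta'$ with $\theta\approx\De_u$ and $\kappa_s\approx\De_s$. By Jensen's inequality,
\[
\sum_t\kappa_s(t)\bigl(f_C(t)-f_C(s)\bigr)^2\ \ge\ \gamma(u)\bigl(f_C(u)-f_C(s)\bigr)^2>0 ,
\]
and this lower bound depends only on $C$. For nn-tangible $s$ put $\kappa_s=\De_s$.

Let $(X_k)$ be the Markov chain with kernel $\kappa$, started in an nn-vanishing state. Each $f_C(X_k)$ is a bounded martingale, so its squared increments have a finite expected sum. Hence $C$ is almost surely visited only finitely often. The chain can reach only countably many states. So almost surely it either reaches an nn-tangible state or passes through infinitely many classes.

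The second event is impossible if there are finitely many classes. In a settling PA it has probability zero, since the chain is realised by concatenating internal schedulers. Let $\mu_k$ be the law of $X_k$ restricted to the nn-vanishing states. Then $|\mu_k|\to0$ and $\mu_k\approx\sigma_k+\mu_{k+1}$ with nn-tangible $\sigma_k$. Lemma~\ref{lem:rem} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:plain}
If $P$ is settling, then $P^\circ$ without its new initial state is faithful to $P$.
\end{lemma}
\begin{proof}
(F1) is clear. For (F2), let $\mu_0$ be any nn-tangible measure, and let $\mu_0\wk{a}\nu_0$ in $P$. We construct transitions $\mu_k\wk{a}\nu_k$ of $P$ with nn-tangible $\mu_k$. Follow the scheduler of $\mu_k\wk{a}\nu_k$ until the first of the following events.
\begin{enumerate}[(1)]
\item A $\tau$ transition has led out of the class in which the execution started.
\item The scheduler stops (if $a=\tau$), or is about to take the $a$ transition (if $a\ne\tau$).
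\end{enumerate}
Almost surely one of them occurs. Let $\alpha_k$ and $\sigma_k$ be the measures of the states at which (1) and (2), respectively, occur first. Then $\nu_k=\eta_k+\beta_k$, where $\alpha_k\wk{a}\beta_k$. Here $\eta_k=\sigma_k$ if $a=\tau$, and $\sigma_k\st{a}\xi_k\To\eta_k$ for some $\xi_k$ otherwise.

Up to the interruption, only transitions of nn-tangible states are used. In $P^\circ$, their successors within the class are left unchanged by $\rho$, and the successors counted in $\alpha_k$ are replaced according to $\rho$. Step by step, and then by (W3), we therefore obtain
\begin{equation}\label{eq:phase}
\mu_k\To\sigma_k+\alpha_k\rho\qquad\text{in }P^\circ .
\end{equation}
Put $\mu_{k+1}=\alpha_k\rho$. Since $\mu_{k+1}\approx\alpha_k$, there is $\mu_{k+1}\wk{a}\nu_{k+1}\approx\beta_k$ in $P$. This continues the construction.

In $P$, alternate the interrupted schedulers with the schedulers for $\rho$, and stop at event (2). This is an internal scheduler. The executions that enter round $k$ have mass $|\mu_k|$ and have changed class at least $k$ times. As $P$ is settling, $|\nu_k|=|\mu_k|\to0$. By (\ref{eq:phase}) and (W3), $\mu_0\To\sum_k\sigma_k$ in $P^\circ$. By Lemma~\ref{lem:rem}, $\nu_0\approx\sum_k\eta_k$. This settles the case $a=\tau$.

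For $a\ne\tau$ we have $\sigma_k\st{a}\xi_k\rho$ in $P^\circ$, and $\xi_k\rho\succeq\eta_k$ in $P$. The case just proved gives $\xi_k\rho\To\eta_k'$ in $P^\circ$ with $\eta_k'\approx\eta_k$. Hence $\mu_0\wk{a}\sum_k\eta_k'$ in $P^\circ$, and $\sum_k\eta_k'\approx\nu_0$.
\end{proof}

\begin{theorem}\label{th:settling}
Let $P_1$ and $P_2$ be settling, for instance finite or non-Zeno. Then $P_i\approx P_i^\circ$ for $i=1,2$, and
\[
P_1\approx P_2\quad\Longleftrightarrow\quad P_1^\circ\naive P_2^\circ .
\]
\end{theorem}
\begin{proof}
Both automata are resolvable by Lemma~\ref{lem:resolvable}. By Lemma~\ref{lem:plain}, the proof of Thm.~\ref{th:elim} applies with $P_i^\circ$ in place of $\overline{P_i}$.
\end{proof}

The next lemma extends \cite[Thm.~1]{ss}. It shows that Thm.~\ref{th:settling} also holds with the original definition of nn-vanishing states.

\begin{lemma}\label{lem:original}
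A state $s$ of a settling PA is nn-vanishing if and only if there is $\De_s\To\gamma$, with $\Supp(\gamma)$ not contained in the class of $s$, such that replacing all transitions of $s$ by $s\st{\tau}\gamma$ yields a state bisimilar to the original $s$.
\end{lemma}
\begin{proof}
Let $P'$ be the modified automaton, and mark its states by primes.

$\Leftarrow$ The relation $\approx$ together with all pairs $(\De_u,\De_{u'})$ and their inverses satisfies Lemma~\ref{lem:local}. So $\De_s\approx\De_{s'}\approx\gamma'\approx\gamma$.

$\Rightarrow$ Take $\gamma=\rho_s$. For an nn-vanishing $u\ne s$, interrupt the scheduler for $\rho_u$ at its first visit to $s$. This gives $\De_u\To\theta+c\De_s\To\rho_u$ with nn-tangible $\theta$, and $\theta+c\De_s\approx\De_u$ by (\ref{eq:anti}). So we may replace $\rho_u$ by $\theta+c\rho_s$. Then all $\De_u\To\rho_u$, and hence all transitions of the non-initial states of $P^\circ$, are weak transitions of $P'$. By Lemma~\ref{lem:plain}, $P'$ is faithful to $P$, and Lemma~\ref{lem:faithful}(a) applies.
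\end{proof}

By Lemma~\ref{lem:resolvable}, Thm.~\ref{th:elim} covers all automata with finitely many states. Saturation cannot be omitted for them.

\begin{example}\label{ex:five}
Let $P$ have the states $s,A,B,C,D$, with $s$ initial, and the following transitions for all rational $c\in(0,1)$:
\begin{gather*}
s\st{\tau}\gamma=\tfrac12\De_A+\tfrac12\De_B,\qquad s\st{a}c\De_C+(1-c)\De_D,\\
A\st{\tau}c\De_C+(1-c)\De_s,\qquad B\st{\tau}c\De_C+(1-c)\De_s,\\
A\st{b}\De_A,\qquad C\st{a}\De_C,\qquad D\st{d}\De_D .
\end{gather*}
Given $c$, choose rationals $e,c'\in(0,1)$ with $(1-e)(1-c')=1-c$. Then $\gamma\st{\tau}e\De_C+(1-e)\De_s\st{a}c\De_C+(1-c)\De_D$. So $\De_s\approx\gamma$ by Corollary~\ref{cor:basic}(c). Since $B$ has no weak $b$ transition, $A\not\approx_\De B$, and $s$ is nn-vanishing. But $D$ can only be entered by the $a$ transitions of $s$. It is therefore unreachable in $P^\circ$, and $P^\circ\not\approx P$ by Corollary~\ref{cor:basic}(d).
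\end{example}

Thm.~\ref{th:cancel} also extends the decidability result of \cite{ss} to infinite sets of transitions, such as those described by open or closed probability intervals.

\begin{corollary}\label{cor:decide}
Weak bisimilarity is decidable for PA with finitely many states and actions in which each set $\{\gamma\mid s\st{a}\gamma\}$ is given by a first-order formula over $(\BR,+,\cdot,<,0,1)$.
\end{corollary}
\begin{proof}
In finite dimension, the sum of a convergent series lies in the convex cone $K$ generated by its terms. Indeed, a partial sum whose terms span the linear hull of $K$ is in the relative interior of $K$, and the tail is in the closure of $K$.

So $\mu\st{a}\nu$ holds if and only if $(\mu,\nu)$ lies in the convex cone generated by the pairs $(\De_s,\gamma)$ with $s\st{a}\gamma$. This is first-order definable by Carath\'eodory's theorem. In the same way, by (W4), $\mu\To\nu$ implies $\nu-\mu=\beta-\alpha$ for some $\alpha\st{\tau}\beta$. Conversely, this equation gives $\mu+\alpha\To\nu+\alpha$, and hence $\mu\To\nu$ by cancellation. Thus all weak transition relations are definable.

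By Thm.~\ref{th:cancel}(iii), $s\approx_\De t$ holds if and only if there is a square matrix $L$ for which the relation $\{(\mu,\nu)\mid|\mu|=|\nu|,\ L\mu=L\nu\}$ contains $(\De_s,\De_t)$ and satisfies the conditions of Lemma~\ref{lem:local}. Such a relation $R$ equals $R^+$. So this is a first-order sentence, and it can be decided by Tarski's procedure \cite{tarski51}.
\end{proof}

\section{Automata that admit no elimination}\label{sec:no}

Outside the resolvable class, nn-vanishing states cannot be removed. One might still hope for some other transformation that preserves $\approx$ and makes bisimilar automata na\"ively bisimilar. We show that no measurable one exists.

For a word $w$ of visible actions, let $v_w(\mu)$ be the supremum over all schedulers of the mass of the executions from $\mu$ whose trace begins with $w$. It is linear in $\mu$, equals $|\mu|$ for the empty word, and satisfies
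\[
v_{aw}(\mu)=\sup\{v_w(\alpha')\mid\mu\To\alpha+\beta,\ \alpha\wk{a}\alpha'\}.
\]
By induction on $w$, bisimilar measures have the same value. Fix $a=\chi(1)$ and $b=\chi(0)$, and put
\[
p_m=v_{a^mb}\quad(m\ge0),\qquad\lambda(\mu)=|\mu|-\sum_mp_m(\mu),\qquad g=(\lambda,p_0,p_1,\dots).
\]

Let $\varphi(r)=\frac32+\frac1\pi\arctan r$, a Lipschitz map of $\BR$ onto $(1,2)$. For $x=(x_1,x_2,\dots)\in\BR^\BN$ put $w_m^x=2^{-m}\varphi(x_m)$. The automaton $P_x$ has an initial state $i$ and states $s_n$, $u_n$ ($n\ge1$) and $t_m$ ($m\ge0$). With the abbreviations
\[
e_n=\Bigl(1+\sum_{m\ge n}w_m^x\Bigr)\De_{s_n},\qquad d_n=\Bigl(\sum_{m\ge n}(2^{1-m}-w_m^x)\Bigr)\De_{u_n},
\]
its transitions are obtained by normalising
\begin{gather*}
\De_i\st{\tau}\tfrac13(e_1+d_1),\qquad\De_{t_{m+1}}\st{a}\De_{t_m},\qquad\De_{t_0}\st{b}\De_{t_0},\\
e_n\st{\tau}e_{n+1}+w_n^x\De_{t_n},\qquad d_n\st{\tau}d_{n+1}+(2^{1-n}-w_n^x)\De_{t_n}.
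\end{gather*}
This is an MA in which every state has exactly one transition, with at most two successors.

By Corollary~\ref{cor:basic}(c), the two sides of each $\tau$ transition are bisimilar. So $\To$ preserves $g$, by (W4). By Lemma~\ref{lem:rem}, $d_n\approx\sum_{m\ge n}(2^{1-m}-w_m^x)\De_{t_m}$. Hence every measure is bisimilar to one on the states $s_n$ and $t_m$.

We have $p_m(\De_{t_m})=1$, and all other coordinates of $g(\De_{t_m})$ are zero. Further, $\lambda(e_n)=1$, while $p_m(e_n)$ equals $w_m^x$ for $m\ge n$ and $0$ otherwise. The value $g(\De_i)$ does not depend on $x$, and $\lambda(\De_i)=\frac13$. The states with $\lambda>0$ are $i$ and the $s_n$. Each of them is bisimilar to a distribution that charges some $t_m$, so it is nn-vanishing. Thus $P_x$ is not resolvable.

\begin{lemma}\label{lem:c0}
If $x_m-y_m\to0$, then $P_x\approx P_y$.
\end{lemma}
\begin{proof}
First, within one automaton $P_y$, $g(\mu)=g(\nu)$ implies $\mu\approx\nu$. We may assume that both measures live on the states $s_n$ and $t_m$. Let their parts on the $s_n$ be $\sum_n\alpha_ne_n$ and $\sum_k\beta_ke_k$, so that $\sum_n\alpha_n=\sum_k\beta_k=\lambda(\mu)$. If this is zero, then $\mu=\nu$. Otherwise split both parts into pieces with coefficients $\alpha_n\beta_k/\lambda(\mu)$, and advance the piece $(n,k)$ by $\tau$ transitions until it reaches $e_{\max(n,k)}$. The two resulting measures are bisimilar to $\mu$ and $\nu$. They agree on the $s_n$ and have the same value of $g$, so they are equal.

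Second, for every measure $\mu$ on $P_x$ there is a measure on $P_y$ with the same value of $g$. It suffices to treat $\mu=e_n$. Put $c_m=0$ for $m<n$, and $c_m=\min(1,\inf_{k\ge m}w_k^x/w_k^y)$ for $m\ge n$. The sequence $c_m$ is nondecreasing and tends to $1$. On $P_y$ take
\[
\sum_{m\ge n}(c_m-c_{m-1})e_m+\sum_{m\ge n}(w_m^x-c_mw_m^y)\De_{t_m}.
\]

Now relate $\mu$ on $P_x$ to $\nu$ on $P_y$ if $g(\mu)=g(\nu)$. This relates the initial states. Given a move $\mu\To\sum_j\mu_j$, choose $\nu_j$ on $P_y$ with $g(\nu_j)=g(\mu_j)$. Then $\nu\approx\sum_j\nu_j$ by the first step, which provides an answer. A visible move of $\mu$ begins with $\mu\To\mu'$, where $\mu'$ lives on the $t_m$. The copy of $\mu'$ in $P_y$ is bisimilar to $\nu$ by the first step, and it can complete the same move. This again provides an answer. The roles of $x$ and $y$ are symmetric.
\end{proof}

For a state $q$ with $\lambda(\De_q)>0$, let $r(q)$ be the sequence $r(q)_m=2^mp_m(\De_q)/\lambda(\De_q)$, $m\ge1$.

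\begin{lemma}\label{lem:germ}
Every PA $Q\approx P_x$ has a reachable state $q$ with $\lambda(\De_q)>0$ and $r(q)_m-\varphi(x_m)\to0$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:basic}(d), $e_1\approx\kappa$ for a measure $\kappa$ on the reachable states of $Q$. As $\lambda(\kappa)=1$, some $q\in\Supp(\kappa)$ has $\lambda(\De_q)>0$. There is $e_1\To\alpha+\beta$ with $\alpha\approx\kappa(q)\De_q$. If $\sum_n\alpha_ne_n$ is the part of $\alpha$ on the $s_n$, then $p_m(\alpha)/w_m^x\ge\alpha_1+\dots+\alpha_m$. So $\liminf_mp_m(\alpha)/w_m^x\ge\lambda(\alpha)$, and likewise for $\beta$. But $p_m(\alpha)+p_m(\beta)=w_m^x$ and $\lambda(\alpha)+\lambda(\beta)=1$. Hence $p_m(\alpha)/w_m^x\to\lambda(\alpha)$, which is the claim.
\end{proof}

Call a family $(Q_x)_{x\in\BR^\BN}$ of PA with states in $\BN$ \emph{Borel} if, for all $q$ and $w$, the set of $x$ for which $q$ is a reachable state of $Q_x$ is Borel, and $v_w(\De_q)$ is a Borel function of $x$ on this set. This holds whenever $Q_x$ has a countable list of transitions whose sources, labels and probabilities, like the initial state, are Borel functions of $x$. Indeed, $v_w$ is the limit of its finite-horizon versions, which are built from countable sums and suprema. Adding weak transitions does not affect the property.

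We use the following consequence of Hjorth's turbulence theorem, applied to the translation action of the null sequences on $\BR^\BN$ (\cite[Ch.~3]{hjorth}, see also \cite{kechris}).
\begin{quote}
Let $F_0,F_1,\dots$ be Borel maps from $\BR^\BN$ to a Polish space, and put $A(x)=\{F_k(x)\mid k\in\BN\}$. If $A(x)=A(y)$ whenever $x_m-y_m\to0$, then $A$ is constant on a comeagre set.
\end{quote}

\begin{theorem}\label{th:no}
There is no Borel family $(Q_x)$ such that $Q_x\approx P_x$ for all $x$, and such that $P_x\approx P_y$ implies $Q_x\naive Q_y$.
\end{theorem}
\begin{proof}
Suppose there is one. Let $A(x)$ be the set of sequences $r(q)$, where $q$ ranges over the reachable states of $Q_x$ with $\lambda(\De_q)>0$. It is nonempty by Lemma~\ref{lem:germ}. It is enumerated by Borel maps: let $F_k(x)=r(k)$ if the state $k$ qualifies, and use the least qualifying state otherwise.

If $x_m-y_m\to0$, then $Q_x\naive Q_y$ by Lemma~\ref{lem:c0}. By induction along paths, a na\"ive weak bisimulation relates each reachable state of one automaton to a reachable \emph{state} of the other. Related states have the same value of $g$, so $A(x)=A(y)$.

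Thus $A(x)$ equals a fixed countable set $A$ for comeagre many $x$. By Lemma~\ref{lem:germ}, each such $x$ lies in one of the countably many sets
\[
\{x\mid|\varphi(x_m)-r_m|\le\tfrac14\text{ for all }m\ge n\},\qquad r\in A,\ n\ge1 .
\]
These sets are closed and have empty interior, which contradicts the Baire category theorem.
\end{proof}

Some regularity assumption is needed in Thm.~\ref{th:no}. With the axiom of choice one could simply pick one automaton from each bisimilarity class.

\section{Elimination in the limit}\label{sec:boundary}

In $P_x$, repeated elimination pushes a third of the mass to infinity. Sending this mass to a deadlock state loses information. It would give the same automaton for all $x$, whereas Lemma~\ref{lem:germ} shows that $P_x\not\approx P_y$ for distinct constant sequences $x$ and $y$. We now construct limit points that lose nothing. In this section $P$ is an arbitrary PA.

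\begin{lemma}\label{lem:lattice}
Let $f_1,\dots,f_n\in H$, and let $m$ be their pointwise maximum. Then
\[
f(s)=\sup\{\gamma(m)\mid\De_s\To\gamma\approx\De_s\}
\]
belongs to $H$ and is the least upper bound of $f_1,\dots,f_n$ in $H$.
\end{lemma}
\begin{proof}
We claim that $\mu(f)=\sup\{\nu(m)\mid\nu\approx\mu\}$, which implies $f\in H$. Choosing a nearly optimal $\gamma$ for each state gives $\le$. For $\ge$, let $\nu\approx\mu$ and apply Thm.~\ref{th:cancel}(ii) to $\sum_s\mu(s)\De_s\approx\sum_t\nu(t)\De_t$. Then
\[
\mu(f)\ \ge\ \sum_{s,t}\theta_{st}(m)\ \ge\ \sum_t\max_j\sum_s\theta_{st}(f_j)\ =\ \sum_t\nu(t)m(t).
\]
Clearly $f\ge m$. If $f'\in H$ and $f'\ge m$, then $f'(s)=\gamma(f')\ge\gamma(m)$ for all $\gamma\approx\De_s$, so $f'\ge f$.
\end{proof}

So $H$ is a vector lattice with order unit $1$. It is complete in the order-unit norm, which is the supremum norm. Let $Z$ be the set of linear lattice homomorphisms $z:H\to\BR$ with $z(1)=1$, with the topology of pointwise convergence. Kakutani's representation theorem \cite{kakutani} states that, for any such lattice, $Z$ is a compact Hausdorff space and that $f\mapsto\hat f$, where $\hat f(z)=z(f)$, is an isometric lattice isomorphism onto $C(Z)$.

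\begin{definition}[Boundary]
We call $Z$ the \emph{boundary} of $P$. For a measure $\mu$ on $S$, let $h_\mu$ be the Radon measure on $Z$ with $\int\hat f\,dh_\mu=\mu(f)$ for all $f\in H$, and write $h_s$ for $h_{\De_s}$. The \emph{boundary transitions} are the triples $(h_\mu,a,h_\nu)$ with $\mu\wk{a}\nu$.
\end{definition}

Note that $h_\mu=\sum_s\mu(s)h_s$. The measures $h_s$ take over the role of the $\rho_s$.

\begin{theorem}\label{th:boundary}
The following statements hold for all PA.
\begin{enumerate}[(i)]
\item $\mu\approx\nu$ if and only if $h_\mu=h_\nu$.
\item A state $s$ is nn-tangible if and only if $h_s$ is a Dirac measure.
\item $P_1\approx P_2$ if and only if some homeomorphism $Z_1\to Z_2$ carries the measure of the initial state of $P_1$ to that of $P_2$, and the boundary transitions of $P_1$ onto those of $P_2$.
\item Let $f_1,f_2,\ldots\in H$, and put $F=(f_j)_j$ and $\hat F=(\hat f_j)_j$. For every distribution $\mu$ there are random states $X_0,X_1,\dots$, where $X_0$ has law $\mu$ and $X_{n+1}$ is drawn from a weak transition $\De_{X_n}\To\gamma\approx\De_{X_n}$, such that $F(X_n)$ converges almost surely and the limit has the law of $\hat F$ under $h_\mu$.
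\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is Thm.~\ref{th:cancel}(iii).

(ii) If $s$ is nn-tangible, then $f(s)=m(s)$ in Lemma~\ref{lem:lattice}. So evaluation at $s$ is a point of $Z$, and $h_s$ is the Dirac measure on it. Conversely, let $h_s$ be Dirac and $\De_s\approx\gamma$. Then $h_s=\sum_t\gamma(t)h_t$ forces $h_t=h_s$ for all $t\in\Supp(\gamma)$, and (i) gives $t\approx_\De s$.

(iii) Let $P_1\approx P_2$. By Corollary~\ref{cor:basic}(d) we can define $T:H_2\to H_1$ by $(Tf)(s)=\nu(f)$, where $\nu$ is any distribution on $P_2$ with $\nu\approx\De_s$. Then $\mu(Tf)=\nu(f)$ whenever $\mu\approx\nu$. The map $T$ is linear, positive and preserves $1$, and it has an inverse of the same kind. So it is a lattice isomorphism, and $z\mapsto z\circ T$ is a homeomorphism $Z_1\to Z_2$. It carries $h_\mu$ to $h_\nu$ whenever $\mu\approx\nu$, and therefore has the required properties.

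Conversely, given a homeomorphism $\psi$ as stated, relate $\mu$ to $\nu$ if $\psi_*h_\mu=h_\nu$. Let $\mu\wk{a}\sum_j\mu_j$. The image of this boundary transition comes from a weak transition of a measure that is bisimilar to $\nu$ by (i). Hence $\nu\wk{a}\nu'$ with $h_{\nu'}=\sum_j\psi_*h_{\mu_j}$. Since $\mu_j\To\mu_j$, each $\psi_*h_{\mu_j}$ is of the form $h_{\nu_j}$. By (i), $\nu'\approx\sum_j\nu_j$, which provides an answer. The other direction is symmetric.

(iv) Scale the functions so that $|f_j|\le2^{-j}$. Then $F$ and $\hat F$ take values in a compact convex subset of $\ell^2$. On this set $\|y\|^2$ is a uniform limit of maxima of finitely many continuous affine functions, namely of its tangents at the points of an $\varepsilon$-net. Continuous affine functions of $F$ belong to $H$. So Lemma~\ref{lem:lattice} gives
\[
u(t):=\int\|\hat F\|^2\,dh_t=\sup\{\gamma(\|F\|^2)\mid\De_t\To\gamma\approx\De_t\}.
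\]
Draw $X_{n}$ from a $\gamma$ that is within $1/n$ of this supremum for $t=X_{n-1}$. Then $F(X_n)$ is a bounded martingale and converges almost surely. The law of $X_n$ is bisimilar to $\mu$, so $\mathbb E\,u(X_n)=\mu(u)$ for all $n$.

Given $X_n$, draw $Y_n\in Z$ according to $h_{X_n}$. Then $Y_n$ has law $h_\mu$, and $\hat F(Y_n)$ has conditional mean $F(X_n)$. Therefore
\[
\mathbb E\|\hat F(Y_n)-F(X_n)\|^2=\mu(u)-\mathbb E\|F(X_n)\|^2\le1/n ,
\]
which identifies the law of the limit.
\end{proof}

\begin{remark}
If $S$ is countable, choose the $f_j$ dense in the unit ball of $H$ with respect to pointwise convergence. The mean $\mu(F)$ of the limit in (iv) then determines $\mu$ up to $\approx$. So two distributions are bisimilar if and only if their limits have the same law. In this sense weak bisimilarity is always the lifting of a relation between points, provided that limits of internal executions are admitted as points.
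\end{remark}

\section{Related work}\label{sec:related}

Weak bisimilarity of MA was introduced in \cite{ehz} and studied further in \cite{dh}. A comprehensive account is given in \cite{eisentraut}. The work closest to ours is \cite{ss}. The notion of nn-vanishing state and the idea of elimination are due to it, as are the finite cases of Thm.~\ref{th:settling}, Lemma~\ref{lem:resolvable} and Lemma~\ref{lem:original}. A different state-based characterisation for finite automata, by preserving transitions, appears in \cite{qest}.

Normal forms of countable PA are studied in \cite{lattice}. That paper treats the state-based bisimilarities and assumes compact sets of transitions. It does not relate them to the distribution-based relation.

Van Glabbeek, Groote and de Vink \cite{ggv} prove a cancellation law for distribution-based \emph{branching} bisimilarity of recursion-free processes. They use compactness to unfold each distribution into a stable one, and show that bisimilar stable distributions agree on classes. Lemma~\ref{lem:tang}(c) is the analogue of the latter step. The automata $P_x$ have no such unfoldings, so we proceed in the opposite order and prove cancellation first. Our proof concerns weak bisimilarity and uses weak transitions of unbounded length, so it does not replace theirs.

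Several tools come from other areas. Refinement, remainders and the iteration in Thm.~\ref{th:cancel}(i) are modelled on Tarski's cardinal algebras \cite{tarski49}. Sec.~\ref{sec:boundary} follows the classical construction of a boundary of a Markov chain from the lattice of its bounded harmonic functions \cite{feller}, and Lemma~\ref{lem:lattice} is a formula of Riesz--Kantorovich type. What had to be shown here is that weak bisimilarity has the properties these methods require. Descriptive set theory has been applied to strong state-based bisimilarity, see \cite{mst} and the references there.

\section{Conclusion}\label{sec:concl}

The reduction of weak to na\"ive weak bisimilarity does not depend on finiteness. It holds in its original form for all non-Zeno automata. With saturation, it holds for every automaton whose nn-vanishing states can be removed at all. No Borel transformation with countably many output states extends it to all countable automata, but a limit form holds without any hypothesis. Except for Corollary~\ref{cor:decide} these results are not effective, and we have not investigated for which finitely presented infinite-state automata the elimination can be computed.

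\end{document}
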